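\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Fm}{\mathsf{Fm}}
\newcommand{\Nm}{\mathsf{Nm}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\D}{\mathrm D}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bL}{\mathbb L}
\newcommand{\bM}{\mathbb M}
\newcommand{\bP}{\mathbb P}
\newcommand{\eq}{\mathsf{eq}}
\newcommand{\at}{\mathsf{at}}
\newcommand{\pre}{\mathsf{pre}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\ann}{\mathsf{ann}}
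\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\name}[1]{\ulcorner #1\urcorner}
\newcommand{\eps}{\varepsilon}

\title{Proper Multi-type Display Calculi\\ for All Recursively Enumerable Dynamic Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the dynamic logics which are captured, under a compositional translation, by a finite proper multi-type display calculus: they are exactly the recursively enumerable ones. The calculi have the full display property, need no virtual adjoints, and enjoy Belnap-style cut elimination. This strengthens the theorem of Frittella, Greco, Kurz, Palmigiano and Sikimi\'c on Baltag-Moss-Solecki's dynamic epistemic logic, and extends it to actions with explicit preconditions, sequential composition, common knowledge and the intuitionistic base. It also gives a proper calculus for PDL without infinitary rules. We then show that the translation cannot be simplified in the expected way: no proper calculus captures public announcement logic if atoms are translated by a join-preserving embedding.

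\noindent{\em Math.\ Subject Class.\ 2020:} 03B42, 03B45, 03F03, 03F05, 03G10.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Motivation.}
Dynamic logics resist the usual methods of structural proof theory for three reasons. Their theorems need not be closed under substitution. Their modalities are indexed by actions, which may contain formulas in non-monotone positions. Finally, they often have induction axioms.

Frittella, Greco, Kurz, Palmigiano and Sikimi\'c \cite{DC} proposed multi-type display calculi as a uniform treatment of these logics. They proved that their \emph{Dynamic Calculus} captures the logic EAK of epistemic actions and knowledge \cite{BMS} and enjoys cut elimination. Their result has three limitations.
\begin{enumerate}
\item The calculus is only \emph{quasi}-proper. It lacks the full display property, it uses uninterpreted connectives (virtual adjoints), and its \emph{swap-in} rules duplicate parameters. The metatheorem of \cite{DC} tolerates this duplication only in types with trivial cuts. As its authors point out, adding sequential composition would already violate this restriction.
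\item Actions are atomic. No rule relates an action to the formula which is its precondition, or to the individual actions which an agent confuses with it.
\item Conservativity is obtained for the classical base only.\footnote{This restriction is needed. Without the Grishin rules, the conjugation rules of \cite{DC} still derive $[a](p\vee q)\vdash\dia a p\vee[a]q$. This fails at $w$ in the birelational model with worlds $w<w'$ and $v$, whose only modal edge leads from $w'$ to $v$, and in which $p$ holds only at $v$ and $q$ nowhere.}
\end{enumerate}
The companion calculus for PDL \cite{PDL} has infinitary rules, and their removal is stated there as a goal.

In a fixed language, the reach of proper display calculi is well understood \cite{Kracht,CR,GMPTZ}. Additional types have been used to go further for particular logics, such as linear logic \cite{linear} and non-normal modal logics \cite{nonnormal}. The recent inception calculi \cite{inception} reach inductive axioms by means of higher-level rules. For dynamic epistemic logic there are cut-free calculi in other formats, among them a reduction-based sequent calculus \cite{WK} and dynamic hypersequents \cite{LP}. We know of no proper display calculus for EAK, and of no general answer to the question of which dynamic logics have one.

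\paragraph{Contribution.}
We answer this question. Roughly, a \emph{dynamic logic} is any lattice-based logic whose connectives may carry parameters, and which is closed under replacement of equivalents and renaming of letters. Theorem~\ref{thm:main} states:
\begin{quote}
\emph{A dynamic logic is captured by a finite proper multi-type display calculus if and only if it is recursively enumerable.}
\end{quote}
As in \cite{DC}, the translation keeps all connectives and treats agents and actions as terms. The theorem removes the three limitations above, and it applies to common knowledge, PDL and game logic.

The construction has two ingredients. Parameters are interpreted as sets, and a structural form of equality replaces each duplication of a parameter by a premise. Formulas enter actions through a type of \emph{names}, in which an arbitrary axiom becomes a structural rule.

The price is that an atom is translated by a fixed compound term. One would prefer to give atoms a type of their own and simply embed it into the type of formulas, and to derive the laws of an action with a variable as its precondition. Theorem~\ref{thm:no} shows that neither is possible, even for public announcements and with infinitely many types and rules.

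\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} recalls EAK and proper display calculi. Section~\ref{sec:dyn} defines dynamic logics and states the characterization. Section~\ref{sec:calc} introduces the calculus. Sections~\ref{sec:sound} and~\ref{sec:compl} prove that it is sound, conservative and complete, and has cut elimination. Section~\ref{sec:limits} proves the negative result, and Section~\ref{sec:concl} concludes. A routine coding argument is left to the appendix.

\section{Preliminaries}\label{sec:prelim}

We recall EAK in \ref{ssec:eak}, fix the format of our calculi in \ref{ssec:proper}, and give their algebraic semantics in \ref{ssec:alg}.

\subsection{The logic of epistemic actions and knowledge}\label{ssec:eak}

Fix a finite set of agents. An \emph{action structure} $M$ is a finite set of states, with a relation $\to_a$ for each agent $a$ and a formula $\pre(M,i)$ for each state $i$. The update of a Kripke model by $M$ consists of the pairs $(w,i)$ such that $w$ satisfies $\pre(M,i)$. Its relations are defined componentwise, and $(w,i)$ satisfies the same atoms as $w$. The formula $\dia{M,i}A$ holds at $w$ if $(w,i)$ belongs to the update and satisfies $A$. The resulting logic EAK reduces to multi-modal K through the following equivalences \cite{BMS}, where $p$ is an atom:
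\begin{equation}\label{eq:red}
\begin{aligned}
\dia{M,i}p&\equiv\pre(M,i)\wedge p,\\
\dia{M,i}\neg A&\equiv\pre(M,i)\wedge\neg\dia{M,i}A,\\
\dia{M,i}(A\vee B)&\equiv\dia{M,i}A\vee\dia{M,i}B,\\
\dia{M,i}\dia aA&\equiv\pre(M,i)\wedge\dia a\textstyle\bigvee_{i\to_a j}\dia{M,j}A .
\end{aligned}
\end{equation}
The \emph{public announcement} $!A$ has one state, with precondition $A$ and a loop for each agent. The corresponding fragment of EAK is called PAL. By IEAK we mean the intuitionistic version of EAK \cite{KP}, axiomatized as in \cite[Section 2.2]{DC} and closed under replacement of equivalents.

\subsection{Proper multi-type display calculi}\label{ssec:proper}

We use the multi-type version of the standard format for lattice-based logics (cf.\ \cite{syntactic}). A \emph{signature} has countably many types and two disjoint countable families $\cF$ (diamond-like) and $\cG$ (box-like) of typed connectives. An $n$-ary connective has an \emph{order-type} $\eps\in\{+,-\}^n$, which marks each coordinate as monotone or antitone. Each type has countably many variables, operations $\wedge,\vee$, and constants $\top\in\cF$ and $\bot\in\cG$. These generate the \emph{operational terms}.

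We write $\le^+$ for $\le$ and $\le^-$ for its converse, and likewise $\vdash^+$ and $\vdash^-$. Signatures are closed under residuals. That is, $f\in\cF$ and $g\in\cG$ come with connectives $f_i^\sharp$ and $g_i^\flat$, governed by the laws
\begin{equation}\label{eq:res}
f(\vec a)\le b\iff a_i\le^{\eps_i}f^\sharp_i(\vec a[b/i]),
\qquad
b\le g(\vec a)\iff g^\flat_i(\vec a[b/i])\le^{\eps_i}a_i ,
\end{equation}
where $\vec a[b/i]$ has $b$ in the $i$th place.

Each $f$ and $g$ has a structural counterpart $\hat f$ or $\check g$. A \emph{precedent structure} is an operational term or has the form $\hat f(\vec S)$, where $S_i$ is a precedent structure if $\eps_i=+$ and a succedent structure otherwise. \emph{Succedent structures} are defined dually from the $\check g$. A \emph{sequent} $X\vdash Y$ consists of a precedent and a succedent structure of the same type. The families and order-types of the residuals are those for which \eqref{eq:res} preserves the position, precedent or succedent, of every argument.

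The \emph{basic rules} are identity $x\vdash x$ on variables, cut in each type, the display postulates given by \eqref{eq:res}, and the following rules together with their order duals for $\cG$, $\vee$ and $\bot$:
\[
\frac{\hat f(\vec a)\vdash Y}{f(\vec a)\vdash Y}\qquad
\frac{(S_i\vdash^{\eps_i}a_i)_i}{\hat f(\vec S)\vdash f(\vec a)}\qquad
\frac{a_i\vdash Y}{a_1\wedge a_2\vdash Y}\qquad
\frac{X\vdash a_1\quad X\vdash a_2}{X\vdash a_1\wedge a_2}\qquad
\frac{\hat\top\vdash Y}{X\vdash Y}.
\]
A \emph{structural rule} has finitely many premises, possibly none. It is built from structural connectives and structural variables, each variable ranging over all structures of a fixed type and position. The rule is \emph{analytic} if each of its variables occurs exactly once in its conclusion.

\begin{definition}\label{def:proper}
A \emph{proper calculus} consists of the basic rules of a signature and a set of analytic structural rules. It is \emph{finite} if it has finitely many types, connectives and rules.
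\end{definition}

Such a calculus has the full display property, and satisfies the conditions of Belnap \cite{Belnap} and Wansing \cite{Wansing} in the multi-type form of \cite[Section 2.3]{PDL}. All conditions except C$'_8$ are immediate from the format. For C$'_8$, a principal cut on $f(\vec a)$ is reduced by displaying each $a_i$ in $\hat f(\vec a)\vdash Y$ and cutting it against $S_i\vdash^{\eps_i}a_i$. The case of $g$ is dual, and those of $\wedge,\vee$ are as usual. Hence the following is a special case of the metatheorem in \cite[Section 2.3]{PDL}; see also \cite[Theorem 3.3]{DC}.

\begin{theorem}\label{thm:belnap}
In a proper calculus, every derivable sequent has a cut-free derivation, all of whose operational terms are subterms of those of the end-sequent.
\end{theorem}

\subsection{Algebraic semantics}\label{ssec:alg}

Let $\D$ be a proper calculus. A \emph{$\D$-algebra} has a bounded lattice for each type and an operation of the given order-type for each connective, such that \eqref{eq:res} holds and every structural rule of $\D$ preserves truth under every assignment. Here $\vdash$ is read as $\le$, and structural connectives are read as operational ones. The $\D$-algebras form a first-order definable class. By the Lindenbaum--Tarski construction, a sequent is derivable iff it is valid in all $\D$-algebras.

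By \eqref{eq:res}, each $f\in\cF$ sends all existing joins in a monotone coordinate, and all existing meets in an antitone one, to joins. The dual holds for $g\in\cG$. We call these the \emph{distribution laws}.

The following argument is familiar from algebraic proof theory (cf.\ \cite{CGT}).

\begin{lemma}\label{lem:macneille}
Every $\D$-algebra $\bB$ is a subalgebra of a complete $\D$-algebra $\overline\bB$ in which it is join-dense and meet-dense.
\end{lemma}
\begin{proof}
Take the MacNeille completion in each type. An \emph{approximant} of an element $u$ in precedent (resp.\ succedent) position is an element of $\bB$ below (resp.\ above) $u$. Let $f(\vec u)$ be the join of the elements $f(\vec a)$, and $g(\vec u)$ the meet of the elements $g(\vec a)$, over all approximants $\vec a$ of $\vec u$. These operations extend those of $\bB$. Each inequality in \eqref{eq:res} holds iff it holds for all approximants of its arguments, so \eqref{eq:res} is inherited.

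Suppose that the premises of an analytic rule hold in $\overline\bB$. By monotonicity they hold for all approximants of the variables, and so the conclusion does too. Each variable occurs once in the conclusion and can be displayed. By density we can therefore restore the original values, one variable at a time.
\end{proof}

\section{Dynamic logics, and the characterization theorem}\label{sec:dyn}

In this section we define the logics to be captured, state the main theorem, and introduce the equational data from which the calculus is built.

\subsection{Dynamic logics}

A \emph{dynamic language} has finitely many sorts and function symbols, and at least one term of each sort. One sort is the sort $\Fm$ of formulas, and the others are \emph{parameter sorts}.
\begin{itemize}
\item Some parameter sorts are \emph{letter sorts}. The terms of such a sort are countably infinitely many \emph{letters}, and no function symbol takes values in it.
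\item The symbols with values in the other parameter sorts are \emph{constructors}. Their arguments may have any sort, including $\Fm$.
\item The symbols with values in $\Fm$ are $\wedge$, $\vee$ and the \emph{connectives} $h(\vec\pi;\vec A)$, which take parameters $\vec\pi$ and formulas $\vec A$. Either list may be empty. Each connective belongs to $\cF$ or $\cG$ and has an order-type on $\vec A$. The connectives include $\top\in\cF$ and $\bot\in\cG$.
\end{itemize}
An atomic proposition is written $\at(p)$, where $p$ is a letter and $\at\in\cF$. An operation on formulas which is not normal, or not even monotone, can be written as $h(k(\vec A))$ with a constructor $k$.

\begin{definition}
A \emph{dynamic logic} $L$ is a preorder $\le_L$ on the formulas of a dynamic language, with associated equivalence $\equiv_L$, such that:
\begin{itemize}
\item[(L1)] replacing a subformula by an equivalent one, also inside a parameter, yields an equivalent formula;
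\item[(L2)] modulo $\equiv_L$, the formulas form a bounded lattice with order $\le_L$ and operations $\wedge,\vee,\top,\bot$, and each $h(\vec\pi;-)$ satisfies the distribution laws for finite, possibly empty, joins and meets;
\item[(L3)] $\le_L$ is closed under sort-preserving substitutions of letters for letters.
\end{itemize}
\end{definition}

Neither distributivity nor closure under substitution of formulas for atoms is required.

\begin{example}\label{ex:eak}
For EAK, take a letter sort for atoms, constants $a_1,\dots,a_m$ for agents, and sorts of numerals $i$, of finite lists $I$ of numerals, of action structures $M$ and of actions $\alpha$:
\[
M::=\mathsf{nil}\mid\mathsf{row}(A,I_1,\dots,I_m,M),\qquad
\alpha::=(M,i)\mid\alpha\,;\alpha .
\]
The $i$th row of $M$ lists the precondition of the state $i$ and its successors for each agent. A state without a row has precondition $\bot$ and no successors. The connectives are $\top,\bot,\at,\to$ and the modalities $\dia aA$, $[a]A$, $\dia\alpha A$, $[\alpha]A$, where $\dia{\alpha;\beta}A$ means $\dia\alpha\dia\beta A$. This language contains all finite action structures, and (L1)--(L3) are clear from the semantics.
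\end{example}

\subsection{The characterization}

\begin{definition}\label{def:translation}
A \emph{translation} $\tau$ of a dynamic language into a proper calculus $\D$ assigns a type to each sort, and is given on terms as follows.
\begin{itemize}
\item A letter $p$ of sort $s$ is sent to $\theta_s(x_p)$. Here $\theta_s$ is a fixed term in one variable, and the $x_p$ are distinct variables.
\item Each constructor is sent to a fixed term, applied to the translations of its arguments.
\item The symbols $\wedge,\vee$ and all connectives are kept. Thus $\tau h(\vec\pi;\vec A)=h(\tau\vec\pi;\tau\vec A)$, where $h$ is a connective of $\D$ of the same family and with the same order-type on $\vec A$.
\end{itemize}
We say that $\D$ \emph{captures} a relation $\le_L$ on formulas if, for some translation $\tau$, we have $A\le_LB$ exactly when $\D$ derives $\tau A\vdash\tau B$.
\end{definition}

\begin{theorem}\label{thm:main}
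A binary relation on the formulas of a dynamic language is captured by a proper calculus iff it is a dynamic logic. It is captured by a finite proper calculus iff it is a recursively enumerable dynamic logic.
\end{theorem}

The proof is completed in Section~\ref{ssec:proof}.

\subsection{Presentations}

Let $L$ be a dynamic logic. Identify equivalent formulas, and identify parameter terms which differ only by equivalent formulas. By (L1), this gives a many-sorted algebra $\bL$. In a letter sort, the elements of $\bL$ are the letters themselves.

\begin{definition}
A \emph{presentation} of $L$ is a pair $(\bA,E)$ such that:
\begin{itemize}
\item $\bA$ expands $\bL$ by finitely many sorts and operations, including a constant $o$ in every sort;
\item $E$ is a set of identities true in $\bA$;
\item whenever $A\le_LB$, the identity $A\wedge B=A$, with letters read as variables, holds in every model of $E$.
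\end{itemize}
The presentation is \emph{finite} if $E$ is finite.
\end{definition}

\begin{example}\label{ex:pres}
For EAK, add three operations: the precondition $\pre(M,i)$, the list $\mathsf{suc}(a,M,i)$ of $a$-successors of $i$, and $\dia{M,I}x=\bigvee_{j\in I}\dia{M,j}x$. Each is defined by finitely many recursion equations on lists. Let $E$ consist of these equations, the identities of Boolean algebras with normal operators $\dia a$, the dualities between boxes and diamonds, the first three lines of \eqref{eq:red}, and
\[
\dia{M,i}\dia ax=\pre(M,i)\wedge\dia a\dia{M,\mathsf{suc}(a,M,i)}x,
\qquad
\dia{\alpha;\beta}x=\dia\alpha\dia\beta x .
\]
The first line of \eqref{eq:red} is an ordinary identity here, since $p$ stands for $\at(p)$ with a variable of letter sort. Working from the inside out, $E$ equates every formula with a static one. By the completeness of K, this is a finite presentation.
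\end{example}

\begin{lemma}\label{lem:pres}
Every dynamic logic has a presentation. Every recursively enumerable dynamic logic has a finite one.
\end{lemma}
\begin{proof}
For the first claim, add constants to $\bL$ and take all identities $A\wedge B=A$ with $A\le_LB$. They are true in $\bL$ by (L3). The second claim is proved in the appendix.
\end{proof}

\section{The calculus of names}\label{sec:calc}

Fix a dynamic logic $L$ with a presentation $(\bA,E)$. We define a proper calculus $\D(L)$, beginning with its intended model $\bM$.

\paragraph{The types.}
A \emph{completion} of $\bL$ is a complete lattice $\bC$ which contains the formula lattice of $\bL$ as a bounded sublattice, together with extensions of the operations $h(\vec\pi;-)$, for $\vec\pi$ in $\bL$, which satisfy the distribution laws for arbitrary joins and meets. A completion exists by (L2). Indeed, every operation on a bounded lattice which satisfies the finite distribution laws extends to an operation on the canonical extension which satisfies the infinite ones \cite[Section 4]{GH}. Fix any completion $\bC$.

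The calculus has a type $\Fm$, interpreted as $\bC$. It also has a \emph{set type} for each sort of $\bA$, interpreted as the powerset of that sort. The set type which belongs to the sort of formulas is called $\Nm$, the type of \emph{names}.

\paragraph{The connectives.}
Below, $X$, $X_i$ and $P_j$ have set types, and $Z,V$ have an arbitrary common type.
\begin{itemize}
\item For each operation $k$ of $\bA$, there is a monotone $\dot k\in\cF$ between set types:
\[
\dot k(X_1,\dots,X_n)=\{k(x_1,\dots,x_n)\mid x_i\in X_i\}.
\]
In particular, $\wedge$, $\vee$ and the connectives of $L$ have dotted copies with values in $\Nm$.
\item Each connective $f\in\cF$ or $g\in\cG$ of $L$ is also a connective with formula arguments and values in $\Fm$:
\[
f(\vec P;\vec u)=\bigvee\{f(\vec\pi;\vec u)\mid\pi_j\in P_j\},\qquad
g(\vec P;\vec u)=\bigwedge\{g(\vec\pi;\vec u)\mid\pi_j\in P_j\}.
\]
Thus $f$ is monotone and $g$ is antitone in $\vec P$.
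\item From $\Nm$ to $\Fm$ there are a monotone $\sup\in\cF$ and an antitone $\inf\in\cG$, interpreted as join and meet in $\bC$.
\item Each set type has an antitone $\eq\in\cG$, with $\eq(X)=\{y\mid x=y\text{ for all }x\in X\}$. It is its own residual. We write $X\approx Y$ for the sequent $X\vdash\check\eq(Y)$, and also for the inequality $X\le\eq(Y)$. So $\approx$ is symmetric.
\item For each set type and each type there is a monotone connective $X\cdot Z$ in $\cF$. Its value is $Z$ if $X\ne\varnothing$, and $\bot$ otherwise.
\item For each letter sort and each type there is a connective $\delta(Z,V)$ in $\cF$, of order-type $(+,-)$, with values in the set type of that sort. Its value is $\varnothing$ if $Z\le V$, and $\{o\}$ otherwise.
\end{itemize}
Each of these operations satisfies the infinite distribution laws of its family. Hence all their residuals exist in $\bM$, and we add them to the signature. The signature is finite, and \emph{every} connective has an interpretation. We write ${\downarrow}$ and ${\uparrow}$ for the residuals of $\sup$ and $\inf$:
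\[
\sup X\le u\iff X\le{\downarrow}u,\qquad\qquad u\le\inf X\iff X\le{\uparrow}u .
\]

\paragraph{The translation.}
For $u$ of type $\Fm$, and for $x$ in the set type of a letter sort, put
\[
\name u={\downarrow}u\wedge{\uparrow}u,\qquad
x^\circ=x\wedge\eq(x),\qquad
\theta(x)=x^\circ\vee(\dot o\wedge\eq(x^\circ)).
\]
In $\bM$ we have $\name u=\{u\}$ for $u\in\bL$. The term $\theta$ fixes singletons and sends every other set to $\{o\}$. Let $\tau$ keep $\wedge,\vee$ and the connectives, and let
\[
\tau p=\theta(x_p),\qquad \tau k(t_1,\dots,t_n)=\dot k(t_1',\dots,t_n')
\]
for letters $p$ and constructors $k$. Here $t'=\name{\tau t}$ if $t$ is a formula, and $t'=\tau t$ otherwise.

\paragraph{Linearization.}
Call a precedent structural variable of set type a \emph{set variable}. Let $r$ be a structural rule which is analytic, except that set variables may be repeated in its conclusion. Its \emph{linearization} replaces each occurrence of a set variable $X$ in the conclusion, other than the first, by a fresh variable $X'$, and adds the premise $X\approx X'$.

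Both arguments of $\approx$ are in precedent position, so the linearization is analytic. It yields every instance of $r$ in which the repeated variables satisfy $X\approx X$. This device takes the place of the restriction C$'_3$ of \cite{DC}, and puts no condition on the grammar of the type.

\paragraph{Structural rules.}
The structural rules of $\D(L)$ are the linearizations of the following rules, in all types for which they make sense. All connectives in them are structural, so we omit hats and checks. The variables $X,Y,P$ are set variables.

\medskip\noindent
\emph{Identities.} For each identity $t=t'$ in $E$, and for the identity $k(\vec x)=k(\vec x)$ for each operation $k$ of $\bA$, take the rule without premises
\[
\dot t\approx\dot t'.\tag{E}
\]
Here $\dot t$ is obtained by dotting every operation of $t$ and reading its variables as set variables. For example, the composition axiom of Example~\ref{ex:pres} gives, with the dots omitted, the analytic rule
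\[
\frac{P\approx P'\qquad Q\approx Q'\qquad X\approx X'}{\dia{P;Q}X\approx\dia{P'}\dia{Q'}X'}.
\]

\noindent
\emph{Inhabitation.}
\[
\frac{\dot k(X_1,\dots,X_n)\cdot Z\vdash V}{X_1\cdot(\cdots(X_n\cdot Z))\vdash V}\ (\mathrm I1)
\qquad\qquad
\frac{X\approx Y\qquad Y\vdash V}{Y\cdot X\vdash V}\ (\mathrm I2)
\]
For $n=0$, the conclusion of (I1) is $Z\vdash V$.

\medskip\noindent
\emph{Default letters.}
\[
\frac{\dot o\vdash W}{\delta(Z,V)\vdash W}\ (\mathrm D1)\qquad
\frac{X\cdot Z\vdash V}{\delta(Z,V)\approx X}\ (\mathrm D2)\qquad
\frac{\delta(Z,V)\cdot Z\vdash V}{Z\vdash V}\ (\mathrm D3)
\]

\noindent
\emph{Names.} Write $X^+$ for $\sup X$ and $X^-$ for $\inf X$.
\[
\frac{}{X^+\vdash X^-}\ (\mathrm N1)\qquad
\frac{Z\vdash X^-\quad X^+\vdash V}{X\cdot Z\vdash V}\ (\mathrm N2)\qquad
\frac{X^+\vdash Y^-\quad Y^+\vdash X^-}{X\approx Y}\ (\mathrm N3)
\]

\noindent
\emph{Unfolding.} For $i=1,2$:
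\[
\frac{X_i^+\vdash V}{(X_1\mathbin{\dot\wedge}X_2)^+\vdash V}\qquad\qquad
\frac{Z\vdash X_1^-\quad Z\vdash X_2^-}{Z\vdash(X_1\mathbin{\dot\wedge}X_2)^-}
\]
\[
\frac{X_1^+\vdash V\quad X_2^+\vdash V}{(X_1\mathbin{\dot\vee}X_2)^+\vdash V}\qquad\qquad
\frac{Z\vdash X_i^-}{Z\vdash(X_1\mathbin{\dot\vee}X_2)^-}
\]
For each connective $f\in\cF$ or $g\in\cG$ of $L$, of order-type $\eps$, and with $\vec X^{\eps}=(X_i^{\eps_i})_i$:
\[
\frac{f(\vec P;\vec X^{\eps})\vdash V}{\dot f(\vec P;\vec X)^+\vdash V}\qquad\qquad
\frac{(S_i\vdash^{\eps_i}X_i^{-\eps_i})_i}{f(\vec P;\vec S)\vdash\dot f(\vec P;\vec X)^-}
\]
\[
\frac{(X_i^{\eps_i}\vdash^{\eps_i}S_i)_i}{\dot g(\vec P;\vec X)^+\vdash g(\vec P;\vec S)}\qquad\qquad
\frac{Z\vdash g(\vec P;\vec X^{-\eps})}{Z\vdash\dot g(\vec P;\vec X)^-}
\]

In each rule, every variable has a fixed position and occurs in the conclusion, and only set variables are repeated there. So $\D(L)$ is a proper calculus, and it is finite when $E$ is. The axioms of $L$ enter only through (E). An induction axiom, for instance, contributes one structural rule like any other identity.

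\section{Soundness and conservativity}\label{sec:sound}

In this section we show that $\bM$ is a $\D(L)$-algebra. The following lemma reduces the verification to singletons.

\begin{lemma}\label{lem:linear}
If a rule $r$ is sound in $\bM$ whenever its set variables denote singletons, then its linearization is sound in $\bM$.
\end{lemma}
\begin{proof}
Suppose that the premises of the linearization hold. Each set variable occurs once in the conclusion and can be displayed. Since a set is the union of its singleton subsets, it suffices to prove the conclusion after each set variable has been shrunk to an arbitrary singleton subset. Shrinking precedent variables preserves the premises. The added premises $X\approx X'$ now say that all copies of a variable denote the same singleton. We are left with an instance of $r$ on singletons.
\end{proof}

\begin{proposition}\label{prop:sound}
$\bM$ is a $\D(L)$-algebra. If $\D(L)$ derives $\tau A\vdash\tau B$, then $A\le_LB$.
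\end{proposition}
\begin{proof}
We apply Lemma~\ref{lem:linear}. On singletons, $\approx$ is equality, $\dot k$ acts as $k$, $\{x\}\cdot Z=Z$, and $\sup\{x\}=\inf\{x\}=x$. So (E) is sound because $E$ holds in $\bA$, and (I1), (I2) and (N1)--(N3) are immediate. The unfolding rules are sound because the operations of $\bC$ extend those of $\bL$ and respect their order-types.

Rule (D1) is sound because $\delta(Z,V)\subseteq\{o\}$. On a singleton $X$, the premise of (D2) gives $\delta(Z,V)=\varnothing$, which implies its conclusion. If the conclusion of (D3) fails, then $\delta(Z,V)\cdot Z=Z$, so its premise fails too.

Now assign $\{p\}$ to each $x_p$, and write $[t]$ for the class of $t$ in $\bL$. By simultaneous induction, $\tau\pi$ denotes $\{[\pi]\}$ for each parameter term $\pi$, and $\tau A$ denotes $[A]$ for each formula $A$. If $\tau A\vdash\tau B$ is derivable, then $[A]\le[B]$ in $\bC$, that is, $A\le_LB$.
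\end{proof}

\paragraph{Recovering the rules of the Dynamic Calculus.}
The proposition remains true if we add to $\D(L)$ any analytic rules which are sound in $\bM$. For instance, let $L$ consist of the sequents between formulas which the Dynamic Calculus derives. Its connectives already have residuals in their formula coordinates. Regard each $h(\vec\pi;-)$ as a separate connective. Then \emph{balance} and the \emph{swap} rules of \cite{DC}, for fixed agents and actions, are analytic rules which hold in the formula lattice of $\bL$.

By Lemma~\ref{lem:macneille}, we can choose $\bC$ so that these rules hold in it. By Lemma~\ref{lem:linear}, their linearizations can then be added to $\D(L)$. In the notation of \cite{DC}, \emph{swap-in}$_L$ becomes
\[
\frac{\mathtt A\approx\mathtt A'\qquad F\approx F'\qquad
\mathtt A\mathbin{\blacktriangle}(F\mathbin{\blacktriangle}X)\vdash Y}
{(\mathtt A\mathbin{\blacktriangle}F)\mathbin{\blacktriangle}
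(\mathtt A'\mathbin{\blacktriangle}((F'\mathbin{\vartriangle}\mathrm I)\,;X))\vdash Y}.
\]
This rule is analytic whatever constructors are available on actions.

\section{Completeness and cut elimination}\label{sec:compl}

In \ref{ssec:points} we find a model of $E$ inside every $\D(L)$-algebra, and deduce completeness. In \ref{ssec:proof} we prove Theorem~\ref{thm:main} and list some consequences.

\subsection{Points and completeness}\label{ssec:points}

Let $\bB$ be any $\D(L)$-algebra. An element $X$ of a set type is \emph{inhabited} if $Z\le X\cdot Z$ for all elements $Z$ of all types. It is a \emph{point} if it is inhabited and $X\approx X$. The rules of Section~\ref{sec:calc} apply in their original form whenever the repeated variables denote points.

\begin{lemma}\label{lem:points}
If $Y$ is a point and $X\approx Y$, then $X\le Y$. The points are closed under the operations $\dot k$, and form a model $\bP$ of $E$.
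\end{lemma}
\begin{proof}
Rule (I2) with $V=Y$ gives $X\le Y\cdot X\le Y$. By symmetry, two points related by $\approx$ are equal.

Let $X_1,\dots,X_n$ be points. Then $\dot k(\vec X)\approx\dot k(\vec X)$ by (E), and
$Z\le X_1\cdot(\cdots(X_n\cdot Z))\le\dot k(\vec X)\cdot Z$
by (I1). So $\dot k(\vec X)$ is a point. Finally, evaluate the two sides of an identity of $E$ at points. By (E), the results are points related by $\approx$, and hence are equal.
\end{proof}

\begin{lemma}\label{lem:theta}
For every element $x$ of the set type of a letter sort, $\theta(x)$ is a point.
\end{lemma}
\begin{proof}
Put $u=x^\circ$ and $v=\dot o\wedge\eq(u)$, so that $\theta(x)=u\vee v$. Since $\eq$ is antitone and $\dot o$ is a point,
\[
u\le\eq(x)\le\eq(u),\qquad v\le\dot o\le\eq(\dot o)\le\eq(v).
\]
Also $v\le\eq(u)$, and so $u\le\eq(v)$. Hence $u\vee v\le\eq(u)\wedge\eq(v)=\eq(u\vee v)$.

Given $Z$, let $V=\theta(x)\cdot Z$. Then $u\cdot Z\le V$, so $\delta(Z,V)\le\eq(u)$ by (D2). Together with (D1), this gives $\delta(Z,V)\le v\le\theta(x)$. Thus $\delta(Z,V)\cdot Z\le V$, and (D3) yields $Z\le V$.
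\end{proof}

\begin{lemma}\label{lem:names}
For each point $X$ of type $\Nm$ we have $\sup X=\inf X$. Writing $|X|$ for this element, we have $\name{|X|}=X$. Moreover, for all points and every connective $h$ of $L$,
\[
|X\mathbin{\dot\wedge}Y|=|X|\wedge|Y|,\qquad
|X\mathbin{\dot\vee}Y|=|X|\vee|Y|,\qquad
|\dot h(\vec P;\vec X)|=h(\vec P;|X_1|,\dots,|X_n|).
\]
\end{lemma}
\begin{proof}
Rule (N1) gives $\sup X\le\inf X$, and (N2) gives $\inf X\le X\cdot\inf X\le\sup X$.

Let $N=\name{|X|}$. By residuation, $X\le N$ and $\sup N\le|X|\le\inf N$. So $N\approx X$ by (N3), and $N\le X$ by Lemma~\ref{lem:points}.

Each of the three remaining equations has the form $|Q|=c$, where $Q$ is a point. The unfolding rules, with $Z=V=c$ and $S_i=|X_i|$, give $\sup Q\le c\le\inf Q$. Since $\sup Q=\inf Q$, the equation follows.
\end{proof}

\begin{proposition}\label{prop:compl}
If $A\le_LB$, then $\D(L)$ derives $\tau A\vdash\tau B$.
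\end{proposition}
\begin{proof}
Take any assignment in any $\D(L)$-algebra. By Lemma~\ref{lem:theta}, the values of the terms $\theta(x_p)$ assign points to the letters. Let $t^\bP$ be the resulting value in $\bP$ of a term $t$ of the dynamic language.

By simultaneous induction, $\tau\pi$ denotes $\pi^\bP$ for each parameter term $\pi$, and $\tau C$ denotes $|C^\bP|$ for each formula $C$. The step for constructors uses $\name{|X|}=X$, and the steps for formulas use the other equations of Lemma~\ref{lem:names}.

Since $\bP$ is a model of $E$, we have $A^\bP\mathbin{\dot\wedge}B^\bP=A^\bP$. Hence $|A^\bP|\wedge|B^\bP|=|A^\bP|$. So $\tau A\vdash\tau B$ is valid in every $\D(L)$-algebra, and is therefore derivable.
\end{proof}

\subsection{Proof of the characterization, and applications}\label{ssec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L$ be a dynamic logic, and choose a presentation by Lemma~\ref{lem:pres}. By Propositions~\ref{prop:sound} and~\ref{prop:compl}, the proper calculus $\D(L)$ captures $L$. If $L$ is recursively enumerable, we can take the presentation, and hence the calculus, to be finite.

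Conversely, let a proper calculus $\D$ capture $\le_L$ via $\tau$. Then $A\le_LB$ iff $\tau A\le\tau B$ is valid in all $\D$-algebras. So $\le_L$ is a preorder. It satisfies (L1) because $\tau$ is compositional, (L2) because $\tau$ keeps the lattice operations and the connectives, and (L3) because validity is closed under substitution of variables. If $\D$ is finite, its derivations can be enumerated, and so can $\le_L$.
\end{proof}

\begin{corollary}\label{cor:list}
Each of the following logics is captured by a finite proper calculus with the full display property, cut elimination and the subformula property, and without virtual adjoints:
\begin{enumerate}
\item EAK with all finite action structures and sequential composition, with or without common knowledge;
\item IEAK;
\item the logic of the Dynamic Calculus of \cite{DC}, with or without the Grishin rules;
\item PDL with tests, and Parikh's game logic \cite{Parikh}.
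\end{enumerate}
The extension of PAL by common knowledge and iterated announcements is captured by a proper calculus, but by no finite one.
\end{corollary}
\begin{proof}
All these are dynamic logics. In PDL and game logic, atomic programs and games are constructors applied to letters, and the game modality is written $h(k(\gamma,A))$ since it is not normal. The logics in 1--4 have effective proof systems (see \cite{BMS} for common knowledge), so they are recursively enumerable. Apply Theorems~\ref{thm:main} and~\ref{thm:belnap}. The last logic is not recursively enumerable, because its satisfiability problem is $\Sigma^1_1$-complete \cite{MM}.
\end{proof}

For EAK with composition, Example~\ref{ex:pres} gives the calculus explicitly, without the coding in the appendix.

\section{Limits of proper display}\label{sec:limits}

It is natural to ask whether the term $\theta$ can be omitted. For atomic actions there is a simple obstacle. If $\dia xp\vdash[x]p$ is derivable for a variable $x$, with the order-types of Section~\ref{sec:calc}, then substituting $y\vee y'$ for $x$ gives $\dia yp\vdash[y']p$. This objection does not apply to the translation $\at(x_p)$ of atoms, because a join of propositions which are unaffected by updates is again unaffected. In this section we show that this translation nevertheless fails in every proper calculus.

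\paragraph{The setting.}
Consider PAL with at least two agents $a_0,a_1$, over all Kripke models or over S5-models. We allow slightly more general translations than before. As above, $\tau$ keeps $\wedge,\vee,\top,\bot$ and $\to\;\in\cG$. It sends $\dia a$ and $[a]$ to monotone coordinates of connectives in $\cF$ and $\cG$, whose other coordinates, if any, hold fixed terms. For atoms and announcements we only require
\[
\tau p=\iota(x_p),\qquad\tau(\dia{!A}B)=\ann(\tau A,\tau B)
\]
for fixed terms $\iota(x)$ and $\ann(y,y')$. Any further variables in the fixed terms are distinct from the $x_p$. We call $\iota$ \emph{additive} if $x$ occurs once in it, and only under monotone coordinates of connectives in $\cF$. The terms $x$ and $\at(x)$ are additive.

Write $\Diamond_k$ and $\Box_k$ for the modalities of the agent $a_{k\bmod2}$. Given $d\ge1$, atoms $\ell_0,\dots,\ell_d$ and a formula $\xi$, put $B_d^+=C_d^+=\bot$ and $B_d^-=C_d^-=\top$, and for $k<d$ put
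\begin{align*}
B_k^+&=\Diamond_k(\ell_{k+1}\wedge B^-_{k+1}),&
C_k^+&=\Diamond_k(\xi\wedge\ell_{k+1}\wedge C^-_{k+1}),\\
B_k^-&=\Box_k(\ell_{k+1}\to B^+_{k+1}),&
C_k^-&=\Box_k(\xi\to(\ell_{k+1}\to C^+_{k+1})).
\end{align*}
Then $C_k^\pm$ is the relativization of $B_k^\pm$ to $\xi$, and $C_k^-$ is equivalent to $\neg C_k^+$. So the following sequents are valid for every $\xi$:
\begin{equation}\label{eq:test}
\xi\wedge C_0^+\vdash\dia{!\xi}B_0^+,\qquad\qquad
\dia{!\xi}B_0^+\wedge C_0^-\vdash\bot .
\end{equation}

\begin{theorem}\label{thm:no}
Let $\D$ be a proper calculus, finite or not, which captures PAL via such a translation. Then:
\begin{itemize}
\item[(a)] $\iota$ is not additive;
\item[(b)] for some $d$, the translation of one of the sequents \eqref{eq:test} is not derivable when a fresh variable of type $\Fm$ stands in place of $\tau\xi$.
\end{itemize}
The same therefore holds for every proper calculus which captures EAK.
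\end{theorem}

The proof compares two Borel complexities. A fixed term has bounded complexity, whereas relativization has unbounded complexity.

Let $\bB$ be a countable $\D$-algebra, and let $\overline\bB$ be as in Lemma~\ref{lem:macneille}. A map $u$ from a Cantor space to one of the lattices of $\overline\bB$ has \emph{rank} $r\ge1$ if, for all $b\in\bB$ of that type, the sets $\{z\mid u(z)\le b\}$ and $\{z\mid b\le u(z)\}$ are $\mathbf\Pi^0_r$.

\begin{lemma}\label{lem:rank}
If all sets of one of these two forms are $\mathbf\Pi^0_r$, then $u$ has rank $r+1$. A connective or lattice operation applied to maps of rank $r$ gives a map of rank $r+2$.
\end{lemma}
\begin{proof}
By meet-density, $a\le u(z)$ iff $u(z)\not\le b$ for all $b\in\bB$ with $a\not\le b$. Since $\bB$ is countable, this and the dual statement prove the first claim.

For $f\in\cF$ and $b\in\bB$, we have $f(\vec u(z))\le b$ iff, for every tuple $\vec a$ in $\bB$ with $f(\vec a)\not\le b$, there is an $i$ for which $a_i\le^{\eps_i}u_i(z)$ fails. This condition is $\mathbf\Pi^0_{r+1}$, so the first claim applies. For $\vee$, use that $u\vee u'\le b$ iff $u\le b$ and $u'\le b$. The cases of $\cG$ and $\wedge$ are dual.
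\end{proof}

Let $T=\omega^{\le d}$ be the tree of sequences of length at most $d$, with root $\varnothing$. Take a further atom $q_s$ for each $s\in T$. From now on we identify formulas with their translations.

\begin{lemma}\label{lem:tree}
Suppose that $\D$ captures PAL. There are a countable $\D$-algebra $\bB$, an assignment in $\bB$, and elements $w_s$ of type $\Fm$ for $s\in T$, such that $w_\varnothing\ne\bot$, $w_s\le q_s\wedge\ell_{|s|}$ for all $s$, and, whenever $|s|=k<d$ and $t\in T$:
\begin{align}
w_s&\le\Diamond_kw_t\wedge\Box_k(q_t\to(\ell_{k+1}\to w_t))&&\text{if $t$ is a child of $s$},\label{eq:child}\\
w_s&\le\Box_k(q_t\to(\ell_{k+1}\to\bot))&&\text{otherwise}.\label{eq:nochild}
\end{align}
\end{lemma}
\begin{proof}
These requirements form a countable first-order theory, with constants for the $w_s$ and for the variables. By compactness and the L\"owenheim--Skolem theorem, it suffices to satisfy those which only mention nodes of a finite subtree $T_n=\{0,\dots,n\}^{\le d}$.

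Define static formulas $W_s$ for $s\in T_n$, from the leaves to the root. Let $W_s$ be the conjunction of $q_s\wedge\ell_{|s|}$ and, if $|s|<d$, the right-hand sides of \eqref{eq:child} and \eqref{eq:nochild} for $t\in T_n$, with $W_t$ in place of $w_t$. In the Lindenbaum--Tarski algebra of $\D$, the classes of the $W_s$ satisfy the required inequalities.

It remains to show that $W_\varnothing\vdash\bot$ is not derivable. Make $T_n$ an S5-model as follows. The atom $q_s$ holds exactly at $s$, and $\ell_k$ holds exactly on level $k$. For $j=0,1$, each node $s$ with $|s|\equiv j\pmod2$ forms an $a_j$-class together with its children. All other classes are singletons. By induction from the leaves, $W_s$ holds at $s$. So $W_\varnothing\vdash\bot$ is not valid in PAL, and hence not derivable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
Let $m$ be the height of the term $\ann$, and put $d=2m+2$. Take $\bB$ from Lemma~\ref{lem:tree} and work in $\overline\bB$. For $z$ in the Cantor space $\mathcal P(\omega^d)$, put
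\[
S_z=\omega^{<d}\cup z,\qquad u_z=\bigvee\{q_s\mid s\in S_z\}.
\]
Suppose that (a) or (b) fails. Then both inequalities \eqref{eq:test} hold in $\overline\bB$ when $\xi$ has the value $u_z$. If (b) fails, this is immediate. If (a) fails, take for $\xi$ a fresh atom $p$, so that both sequents are derivable. Assign $\bigvee_{s\in S_z}x_{q_s}$ to $x_p$. By the distribution laws an additive term preserves all joins, so $\iota(x_p)$ has the value $u_z$.

Define, from the leaves to the root, a node of $S_z$ to be \emph{winning} if it has a losing child in $S_z$, and \emph{losing} otherwise. Let $H_d$ be the set of those $z$ for which the root is winning.

\medskip\noindent
\emph{Claim.} Give $\xi$ the value $u_z$, and let $s\in S_z$ have length $k$. If $s$ is winning, then $w_s\le C_k^+$. If $s$ is losing, then $w_s\le C_k^-$.

\medskip
We argue by downward induction on $k$. Nodes of length $d$ are losing, and $C_d^-=\top$. Let $k<d$. If $s$ has a losing child $t\in S_z$, then $w_t\le u_z\wedge\ell_{k+1}\wedge C^-_{k+1}$. By \eqref{eq:child}, $w_s\le\Diamond_kw_t\le C_k^+$.

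If $s$ is losing, then $w_t\le C^+_{k+1}$ for every child $t\in S_z$ of $s$. By \eqref{eq:child} and \eqref{eq:nochild},
\[
w_s\le\Box_k(q_t\to(\ell_{k+1}\to C^+_{k+1}))\qquad\text{for every }t\in S_z .
\]
By the distribution laws for $\Box_k$ and $\to$, the meet of the right-hand sides is $C_k^-$. This proves the claim.

\medskip
Since $\bot\ne w_\varnothing\le u_z$, the claim and \eqref{eq:test} give
\[
z\in H_d\iff w_\varnothing\le\ann(u_z,B_0^+).
\]
Each set $\{z\mid u_z\le b\}$ is closed, so the map $z\mapsto u_z$ has rank $2$ by Lemma~\ref{lem:rank}. The value of $B_0^+$ does not depend on $z$. By the same lemma, $z\mapsto\ann(u_z,B_0^+)$ has rank $2+2m=d$. Hence $H_d$ is $\mathbf\Pi^0_d$.

On the other hand, writing $z_i=\{s\mid i^\frown s\in z\}$, we have
\[
H_1=\{z\mid z\ne\varnothing\},\qquad H_{n+1}=\{z\mid z_i\notin H_n\text{ for some }i\}.
\]
An open subset of Cantor space is a countable union of clopen sets, and a $\mathbf\Sigma^0_{n+1}$ set is a countable union of complements of $\mathbf\Sigma^0_n$ sets. By induction, every $\mathbf\Sigma^0_n$ subset of Cantor space is therefore a continuous preimage of $H_n$. It follows that every $\mathbf\Sigma^0_d$ set is $\mathbf\Pi^0_d$. This contradicts the strictness of the Borel hierarchy \cite[Theorem 22.4]{Kechris}.
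\end{proof}

\section{Conclusions and further directions}\label{sec:concl}

For the existence of a finite proper calculus, the programme of \cite{DC} succeeds on the largest possible class of dynamic logics. Theorem~\ref{thm:no} explains why some indirection is needed: the laws of announcement can be derived for every translated formula, but not for an arbitrary element of the formula type.

\paragraph{Earlier ideas.}
The treatment of agents and actions as types, with binary modalities, is due to \cite{DC}. The type of names plays the part of the admissible sets of a general frame, and is related to the type of neighbourhoods in \cite{nonnormal}. The term $x\wedge\eq(x)$ is the familiar definition of a nominal by the difference operator, an operator which Demri and Gor\'e \cite{DG} used to display nominal tense logics. The special role of linear identities in powerset algebras goes back to Gautam \cite{Gautam}. The alternating trees of Section~\ref{sec:limits} are the standard hard sets of the finite Borel classes, whose analogy with bounded-depth circuits was exploited by Sipser \cite{Sipser}.

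\paragraph{Proof search.}
As in other display calculi, the subformula property bounds the operational terms of a derivation, but not its structures. In $\D(L)$ a structural name can do the work of a lemma. Something of this kind is unavoidable in general, since Theorem~\ref{thm:main} covers undecidable logics. We claim no decision procedure, and it would be useful to find a terminating search strategy for the calculus of Example~\ref{ex:pres}.

\paragraph{Other formats.}
Theorem~\ref{thm:no} concerns calculi in the format of Definition~\ref{def:proper}, and its proof uses residuation in every coordinate. We do not know whether it remains true if precondition coordinates are exempted from the display property.

\appendix
\section{Appendix: finite presentations}

We prove the second part of Lemma~\ref{lem:pres}. The method is that of finite axiomatization with auxiliary symbols \cite{Kleene,BT}.

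Fix a standard G\"odel numbering of the terms of each sort, in which the $i$th letter of a letter sort has code $i$. Let $t^s_n$ be the term of sort $s$ with code $n$, or a fixed term of that sort if $n$ is not a code. For each function symbol $k$ of the language, let $k^\#(n_1,\dots,n_r)$ be the code of $k(t_{n_1},\dots,t_{n_r})$. The functions $k^\#$ are primitive recursive. Since $\le_L$ is nonempty and recursively enumerable, there are primitive recursive functions $\lambda,\rho$ such that $n\mapsto(\lambda(n),\rho(n))$ enumerates the pairs of codes of formulas $A,B$ with $A\le_LB$.

Expand $\bL$ by the following, together with a constant in each sort:
\begin{itemize}
\item the sort of natural numbers, with zero, successor, and the finitely many functions which occur in primitive recursive definitions of $\lambda$, $\rho$ and the $k^\#$;
\item a sort of \emph{environments} $\eta$, which are the sort-preserving maps from letters to letters;
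\item for each sort $s$ of the language, the operation $\ev_s(n,\eta)=[\eta(t^s_n)]$;
\item for each letter sort $s$, an operation $\mathsf{push}_s(x,\eta)$. Its value sends the $0$th letter of sort $s$ to $x$, sends the $(n+1)$st to the $\eta$-image of the $n$th, and agrees with $\eta$ on the other sorts.
\end{itemize}
Let $E$ consist of the defining equations of the numerical functions and the following identities, for all function symbols $k$ of the language and all letter sorts $s$ and $s'\ne s$:
\begin{align*}
\ev_s(0,\mathsf{push}_s(x,\eta))&=x,\\
\ev_s(n+1,\mathsf{push}_s(x,\eta))&=\ev_s(n,\eta),\\
\ev_{s'}(n,\mathsf{push}_s(x,\eta))&=\ev_{s'}(n,\eta),\\
\ev(k^\#(n_1,\dots,n_r),\eta)&=k(\ev(n_1,\eta),\dots,\ev(n_r,\eta)),\\
\ev(\lambda(n),\eta)\wedge\ev(\rho(n),\eta)&=\ev(\lambda(n),\eta).
\end{align*}
The set $E$ is finite. Its last identity is true by (L3), and the others are true by definition.

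Let $A\le_LB$, and choose $n$ such that $\lambda(n)$ and $\rho(n)$ are the codes of $A$ and $B$. Take any model of $E$ and any assignment of its elements to the letters. In this model the numerical functions take their correct values on numerals. Starting from the constant environment, finitely many applications of $\mathsf{push}$ produce an $\eta$ such that $\ev_s(i,\eta)$ is the value of the $i$th letter of sort $s$, for every letter in $A$ or $B$. By the fourth identity and induction on subterms, $\ev(\lambda(n),\eta)$ and $\ev(\rho(n),\eta)$ are the values of $A$ and $B$. The last identity now gives $A\wedge B=A$. \qed

\end{document}
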